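# Beyond least squares: optimal drift estimation under small Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long, Shimizu and Sun proved that the least squares estimator of the drift of a discretely observed SDE with small Lévy noise εL converges at rate ε, provided nε → ∞. The limit is in general not Gaussian. Under the same assumptions on the drift, for every Lévy process and with no relation between n and ε, we construct an estimator whose rate is never worse than ε and is strictly better whenever L has no Brownian part. It can be made asymptotically normal unless L is compound Poisson with drift, in which case any rate is attainable. For a large class of noises, we obtain the same rate and confidence regions without knowing ε or the law of L. Under a lower bound on the Lévy measure, we prove local asymptotic normality at this rate and give an efficient estimator. All results hold in any dimension, without moment conditions or local stability.

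## 1. The problem and the known results

Let L be a non-deterministic Lévy process in $\mathbb R^d$ with triplet $(\gamma,\Sigma,\nu)$, relative to the truncation $1_{|z|\le1}$. Consider
$$dX_t=b(X_t,\theta)\,dt+\varepsilon\,dL_t,\qquad X_0=x_0,\quad 0\le t\le1 .$$
The parameter set Θ is the closure of a bounded open convex subset of $\mathbb R^p$, and the true value $\theta_0$ is an interior point. Put $h=1/n$. We observe $\mathsf X_k=X_{kh}$ for $0\le k\le n$. All limits are taken as $n\to\infty$ and $\varepsilon=\varepsilon_n\to0$.

Let $x_t$ solve $\dot x_t=b(x_t,\theta_0)$ from $x_0$. Write $\dot b=\partial_\theta b$ and $D_t=\dot b(x_t,\theta_0)$. Throughout, we make the assumptions of [1].

- **(A1)** $b$ is Lipschitz and of linear growth in $x$, uniformly in θ.
- **(A2)** The derivatives $\partial_x^i\partial_\theta^jb$, $i\le2$, $j\le3$, are continuous and of polynomial growth.
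- **(A3)** If $\theta\ne\theta_0$, then $b(x_t,\theta)\ne b(x_t,\theta_0)$ for some $t$.
- **(A4)** $I=\int_0^1D_t^\top D_t\,dt$ is positive definite.

The main theorem of Long, Shimizu and Sun [1] states that, if $n\varepsilon\to\infty$, the least squares estimator satisfies
$$\varepsilon^{-1}(\hat\theta^{LS}-\theta_0)\xrightarrow{P}I^{-1}\int_0^1D_t^\top dL_t. \tag{1.1}$$

**General small Lévy noise.** Later results retain the rate ε. Long, Ma and Shimizu [2] allow state-dependent noise. Kobayashi and Shimizu [3] replace the Euler scheme by Adams schemes. Shimizu [4] proves (1.1) for a threshold estimator, again with $n\varepsilon\to\infty$. He obtains normal limits, and faster rates in some infinite-activity cases, under the extra assumption that all jumps are observed. He leaves normality under discrete sampling open.

**Special noises.** For Brownian noise, Guy, Larédo and Vergu [5] avoid a balance condition by using the ODE flow. Yang [6] studies a likelihood-type estimator for a scalar CIR model with small stable noise.

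For fixed ε, $d=1$ and locally α-stable noise, the rate $n^{1/2-1/\alpha}$ is known. Local asymptotic (mixed) normality is proved in [7, 8], and efficient estimators are given in [9]. Kulyk and Masuda [10] recently attained this rate by least absolute deviations without knowing α. Their Lévy measure is symmetric stable up to a perturbation of index below α/2. The papers [9, 10] allow multiplicative noise, which we do not treat.

To our knowledge, no improvement of the rate in (1.1) was known for a general pure-jump L. Nor was an efficiency theory for this problem known for pure-jump noise outside the locally stable class.

## 2. New results

### Notation and conditions

Define the concentration function (cf. Pruitt [11])
$$H(r)=\frac{\operatorname{tr}\Sigma}{r^2}+\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)\nu(dz).$$
It is positive, continuous and nonincreasing, and $r^2H(r)\to\operatorname{tr}\Sigma$ as $r\to0$. Unless L is compound Poisson with drift, $H(0+)=\infty$. In that case define $a_n\to0$ and $r_n$ by
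$$H(a_n)=n/4,\qquad r_n=\varepsilon\sqrt n\,a_n .$$
Then $r_n/\varepsilon\to2\sqrt{\operatorname{tr}\Sigma}$, so **$r_n=o(\varepsilon)$ whenever $\Sigma=0$.** For α-stable noise, $r_n\asymp\varepsilon n^{1/2-1/\alpha}$. For gamma and variance gamma noise, $r_n\le\varepsilon e^{-cn}$ for large $n$.

Some statements use the following conditions.

- **(S$_\alpha$)** $H(\lambda r)\le C\lambda^{-\alpha}H(r)$ whenever $0<r\le\lambda r\le1$. We write **(S)** if this holds for some $\alpha>0$.
- **(D)** Near 0, the image of ν under $z\mapsto|z|$ has a density bounded by $CH(r)/r$.
- **(R)** Either Σ is nonsingular, or there are $r_0>0$ and a finite measure π on the unit sphere, whose support spans $\mathbb R^d$, such that for all Borel sets $A$
$$\nu(A)\ge\int\!\!\int_0^{r_0}1_A(r\omega)\,H(r)\,\frac{dr}r\,\pi(d\omega).$$

Condition (S$_2$) holds whenever $\Sigma\ne0$. Condition (D) holds for every self-decomposable L. All three conditions hold for every genuinely $d$-dimensional stable process and its exponential temperings. They also hold for noises that are not locally stable, such as $\nu(dz)=(2+\sin\log|z|)|z|^{-d-\alpha}dz$. Condition (R) requires no symmetry or differentiability of ν, and it allows atoms.

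**Truncation convention.** By (A1), the ODE solutions for all $\theta\in\Theta$ stay in one ball. We multiply $b$ by a smooth compactly supported function of $x$ that equals 1 on a larger ball. By Gronwall's inequality, this changes the path of $X$ with probability tending to 0, uniformly in θ. All estimators and likelihoods below are built from the truncated drift, whose derivatives in (A2) are bounded. The limit laws and risk bounds then also hold in the original model.

We say that $T_n$ is **AN($V_n$)** if the deterministic matrices $V_n$ are bounded and $T_n\Rightarrow N(0,V)$ along every subsequence on which $V_n\to V$. Minimisers are chosen measurably.

### Arbitrary Lévy noise

Put $\rho(y)=\sqrt{1+|y|^2}$, $\psi=\nabla\rho$ and $\psi'=\nabla^2\rho$. Let $X^{x,\theta}$ be the solution started from $x$. Choose $a=a(n)\to0$ with $H(a)\le n/4$. Define $m(x,\theta)$ and the estimator by
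$$E\,\psi\Big(\frac{X_h^{x,\theta}-m(x,\theta)}{\varepsilon a}\Big)=0,\qquad 
\hat\theta\in\arg\min_{\theta\in\Theta}\sum_{k=1}^n\rho\Big(\frac{\mathsf X_k-m(\mathsf X_{k-1},\theta)}{\varepsilon a}\Big).$$
Let $\xi^\circ$ be the translate of $L_h/a$ for which $E\psi(\xi^\circ)=0$. Section 5 shows that $m$ and $\xi^\circ$ are well defined.

**Theorem 1.** *Assume only (A1)–(A4), with no relation between n and ε.*

*(i) $\hat\theta-\theta_0=O_P\big(\varepsilon a\sqrt{H(a)}\big)$. In particular, $a=a_n$ gives the rate $r_n$. If L is compound Poisson with drift, any prescribed rate is attained by taking $a$ small enough.*

*(ii) Suppose that $H(a)\to\infty$, and that one of the following holds: $H(a)=o(n)$, (S), or (D). Then $(\hat\theta-\theta_0)/(\varepsilon a\sqrt{H(a)})$ is AN$(\Gamma_n^{-1}\Lambda_n\Gamma_n^{-1})$, where*
$$\Gamma_n=\int_0^1D_t^\top E[\psi'(\xi^\circ)]D_t\,dt,\qquad 
\Lambda_n=\frac n{H(a)}\int_0^1D_t^\top E[\psi(\xi^\circ)\psi(\xi^\circ)^\top]D_t\,dt .$$
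*For $d=1$ the covariance matrices are uniformly positive definite.*

*(iii) If $\Sigma\ne0$ and $a\sqrt n\to\infty$, then*
$$\varepsilon^{-1}(\hat\theta-\theta_0)\Rightarrow N\Big(0,\ I^{-1}\int_0^1D_t^\top\Sigma D_t\,dt\ I^{-1}\Big).$$

The limit in (iii) is the law in (1.1) with the drift and all the jumps of L removed.

### Unknown noise

As in the model of [1], Theorem 1 treats θ as the only unknown. Unlike least squares, however, $\hat\theta$ uses ε and the law of L. The next estimator uses neither.

Let $\Phi(x,\theta,\mu)$ be the value at time $h$ of the solution of $\dot y=b(y,\theta)+\mu$, $y_0=x$. For a subspace $\mathcal M\subset\mathbb R^d$, let $(\check\theta,\check\mu,\check s)$ minimise
$$\sum_{k=1}^n\Big\{\sqrt{s^2+|\mathsf X_k-\Phi(\mathsf X_{k-1},\theta,\mu)|^2}-\frac s2\Big\} \tag{2.1}$$
over $\Theta\times\mathcal M\times[0,\infty)$. A minimiser exists because (2.1) is continuous, and coercive in $(\mu,s)$.

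**Theorem 2.** *Assume (S$_\alpha$) with $\alpha>1/4$, or both (S) and (D). Assume also one of the following:*

*(a) L is symmetric and $\mathcal M=\{0\}$.*

*(b) $\mathcal M=\mathbb R^d$, and none of the functions $t\mapsto b(x_t,\theta)-b(x_t,\theta_0)$, $\theta\ne\theta_0$, or $t\mapsto D_tu$, $u\ne0$, is constant.*

*Then $r_n^{-1}(\check\theta-\theta_0)$ is AN$(V_n)$ for some $V_n$, and the statistic $\check V$ of (6.2) satisfies $r_n^{-2}\check V-V_n\xrightarrow{P}0$. If $d=1$ or (R) holds, then*
$$\check V^{-1/2}(\check\theta-\theta_0)\Rightarrow N(0,\mathrm{Id}).$$

Some condition like (a) or (b) is needed. If $d=1$ and $\theta_1$ is an additive constant in $b$, then $(\theta_1,L_t)$ and $(\theta_1+\varepsilon,L_t-t)$ produce the same data.

### Optimality

**Theorem 3.** *Assume (R). The Fisher information matrix $\mathcal I_n$ for the location of $L_h/a_n$ is bounded and uniformly positive definite for large $n$. Put $J_n=\int_0^1D_t^\top\mathcal I_nD_t\,dt$, and let $l_n$ be the log-likelihood of the sample. There are random vectors $\mathcal S_n$ such that, under $\theta_0$ and for every bounded sequence $u_n$,*
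$$l_n(\theta_0+r_nu_n)-l_n(\theta_0)=u_n\cdot\mathcal S_n-\tfrac12u_n^\top J_nu_n+o_P(1),\qquad J_n^{-1/2}\mathcal S_n\Rightarrow N(0,\mathrm{Id}). \tag{2.2}$$
*Consequently, for all estimators $T_n$ and every bounded continuous bowl-shaped loss $w$,*
$$\lim_{K\to\infty}\liminf_{n}\sup_{|\theta-\theta_0|\le Kr_n}E_\theta\,w\big(r_n^{-1}J_n^{1/2}(T_n-\theta)\big)\ \ge\ \int w\,dN(0,\mathrm{Id}). \tag{2.3}$$
*A one-step correction of $\hat\theta$ attains equality.*

Thus, under (R), the rate $r_n$ cannot be improved even when the noise law is known. We do not claim optimality without (R).

**Sources of the method.** Exact centring is the idea behind martingale estimating functions [12]. Regression on the ODE flow appears in [5, 10]. The contrast (2.1) uses Huber's concomitant scale [13]; see also [14]. The correction in Theorem 3 is Le Cam's [15]. Conditioning on all but finitely many jump sizes, as in Section 7, is a form of the Davydov–Lifshits stratification method.

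## 3. Estimates for one increment

From now on $n$ is large. The constants $c,C$ do not depend on $n,k,x,\theta$. For a process $Y$, write $Y^*=\sup_{t\le h}|Y_t|$. Put
$$v=hH(a)\le\tfrac14,\qquad c_a=\gamma-\int_{a<|z|\le1}z\,\nu(dz),\qquad \bar L_t=L_t-c_at,\qquad \xi=\bar L_h/a .$$
On $[0,h]$, the process $\bar L$ is the sum of a martingale $M$ and of the jumps $z_j$ with $|z_j|>a$. Moreover,
$$a^{-2}E|M_h|^2+h\nu(|z|>a)=v. \tag{3.1}$$

**Lemma 4.**

1. $P(\bar L^*>ta)\le v(1\vee t^{-2})$ and $E[1\wedge(\bar L^*/a)^2]\le4v$.
2. $E[1\wedge\varepsilon L^*]=o(\sqrt h)$ and $|c_a|\le C\sqrt n$.
3. $E|\psi(\xi-y)|^2\ge cv$ for all $y$.
4. Under (S$_\alpha$) with $\alpha<1$, $P(\bar L^*>ta)\le C(t^{-\alpha}+h)$ for $t\ge1/2$.

*Proof.* Part 1 follows from (3.1) and Doob's inequalities. The same decomposition at level 1 gives $E[1\wedge\varepsilon L^*]\le C(\varepsilon\sqrt h+h)$. Cauchy–Schwarz gives $|c_a|\le|\gamma|+C\sqrt{H(a)}$. This proves part 2.

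For part 3, let φ be the characteristic function of ξ. For $|u|\le1$,
$$1-|\phi(u)|\le E[1-\cos(u\cdot(\xi-y))]\le4E|\psi(\xi-y)|^2 .$$
The quantity
$$-\log|\phi(u)|=h\Big\{\frac{u^\top\Sigma u}{2a^2}+\int\big(1-\cos(u\cdot z/a)\big)\nu(dz)\Big\}$$
is at most $2v$, and its average over the unit ball is at least $cv$. Part 3 follows.

For part 4, let $\tilde\nu$ be the image of $h\nu|_{\{a<|z|\le1\}}$ under $z\mapsto|z|/a$. By (S$_\alpha$), $\tilde\nu(u,\infty)\le Cu^{-\alpha}$ for all $u>0$. Hence
$$P(\bar L^*>ta)\le P(M^*>ta/2)+h\nu(|z|>1)+\int\Big(1\wedge\frac{2u}t\Big)\tilde\nu(du)\le C(t^{-\alpha}+h).\qquad\square$$

Gronwall's inequality gives, for every μ,
$$|X_h^{x,\theta}-\Phi(x,\theta,\mu)-(\varepsilon L_h-h\mu)|\le Ch\sup_{t\le h}|\varepsilon L_t-t\mu|. \tag{3.2}$$
The noise is additive, so the equation can be differentiated path by path. The variational equations give
$$\partial_\theta X_h^{x,\theta}=h\{\dot b(x,\theta)+O(h+1\wedge\varepsilon L^*)\}, \tag{3.3}$$
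$$\partial_\theta\Phi=h\{\dot b(x,\theta)+O(h+h|\mu|)\},\qquad\partial_\mu\Phi=h\{\mathrm{Id}+O(h)\}. \tag{3.4}$$

The error in (3.2) is small relative to the increment unless large jumps nearly cancel within one step. We measure this effect by
$$\Delta=1\wedge\frac{h\bar L^*}{a+|\bar L_h|}.$$

**Lemma 5.** *(a) If $v\to0$, or if (S) or (D) holds, then $E\Delta^2=o(v)$.*

*(b) If (S$_\alpha$) holds with $\alpha>1/4$, or if (D) holds, then $E\Delta=o(\sqrt h)$.*

*Proof.* We have $\Delta\le hM^*/a+\Delta'$, where $\Delta'=1\wedge\sum_jh|z_j|/(a+|\bar L_h|)$. By Doob's inequality, $E(hM^*/a)^2\le4h^2v$. By the Mecke formula for the Poisson process of jumps,
$$E\Delta'^2\le E\Delta'\le\beta:=h\int_{|z|>a}E\Big[1\wedge\frac{h|z|}{a+|z+\bar L_h|}\Big]\nu(dz).$$
Splitting according to whether $|\bar L_h|\le|z|/2$ gives
$$\beta\le2hv+h\int_{|z|>a}\Big(1\wedge\frac{h|z|}a\Big)P(|\bar L_h|>|z|/2)\,\nu(dz). \tag{3.5}$$
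By Lemma 4(1), we always have $\beta\le2hv+4v^2$.

Under (S$_\alpha$), we may decrease α so that $\alpha<1/2$, keeping $\alpha>1/4$ in case (b). Insert Lemma 4(4) into (3.5) and sum over the shells $2^j<|z|/a\le2^{j+1}$. This gives
$$\beta\le Ch+C\sum_{j\ge0}(1\wedge h2^j)2^{-2\alpha j}\le Ch^{2\alpha}.$$

Under (D), condition on $y=|\bar L_h|$ in the definition of β and use $|z+\bar L_h|\ge\big||z|-y\big|$. Jumps outside the neighbourhood in (D) contribute $O(h)$. So do those with $|z|\notin[y/2,2y]$. Since $hH(r)\le1/4$ for $r>a$, the remaining jumps contribute at most
$$C\int_{y/2}^{2y}\Big(1\wedge\frac{hr}{|r-y|}\Big)\frac{dr}r\le Ch\log n .$$
This proves (b).

For (a), the case $v\to0$ follows from $\beta\le2hv+4v^2$. Under (S) or (D) we have $\beta\to0$. Treating $v\le\sqrt\beta$ and $v>\sqrt\beta$ separately gives $\beta/v\le2h+4\sqrt\beta\to0$. ∎

## 4. A proposition on M-estimators

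The rate may be exponentially small in $n$. We therefore use a global inequality for the contrast, which gives consistency and the rate in one step.

For $y\in\mathbb R^d$ and $\delta\in\mathbb R^{d+1}$, put $\bar y=(y,1)$ and
$$U(y)=\frac{\bar y}{|\bar y|},\qquad Q(y)=\frac{\mathrm{Id}-U(y)U(y)^\top}{|\bar y|},\qquad B(y,\delta)=|\bar y-\delta|-|\bar y|+U(y)\cdot\delta .$$
The first $d$ coordinates of $U$ form ψ, and the corresponding block of $Q$ is $\psi'$. Directly from the definitions,
$$|U(y)-U(y')|+|Q(y)-Q(y')|\le C\Big(1\wedge\frac{|y-y'|}{1+|y|}\Big). \tag{4.1}$$
With $z=\bar y-\delta$, we have $B=|z|-U\cdot z$, and so $B\,(|z|+U\cdot z)=|\bar y|\,\delta^\top Q\delta$. Since $|\bar y|\ge1$,
$$\frac{\delta^\top Q(y)\delta}{2(1+|\delta|)}\le B(y,\delta)\le\frac{\delta^\top Q(y)\delta}{2(1-|\delta|)}. \tag{4.2}$$
The lower bound holds for all δ, and the upper bound for $|\delta|<1$.

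Fix a subspace $\mathcal N\subset\mathbb R^{d+1}$. For $\vartheta=(\theta,\eta)\in\Theta\times\mathcal N$ and $\vartheta_0=(\theta_0,0)$, put
$$g(x,\vartheta)=\big(b(x,\theta)-b(x,\theta_0),\,0\big)+\eta,\qquad G_t=\partial_\vartheta g(x_t,\vartheta_0).$$
Let $s_n>0$ satisfy $r:=s_n\sqrt{nv}\to0$. Note that $nv=H(a)\ge c$. Write $E_{k-1}$ for conditional expectation given the past up to time $(k-1)h$. For adapted sequences $e_k\in\mathbb R^d$ and $\zeta_k\in\mathbb R^{d+1}$, and random functions $\delta_k$, consider
$$\mathbb K(\vartheta)=\sum_{k=1}^n\{B(e_k,\delta_k(\vartheta))-\zeta_k\cdot\delta_k(\vartheta)\}.$$
Let $\hat\vartheta$ minimise $\mathbb K$ over a set which, for each $K$, eventually contains $\{|\vartheta-\vartheta_0|\le Kr\}$.

**Proposition 6.** *Assume the following, with deterministic bounds that are uniform in $k$ and ϑ.*

- **(P1)** $|(s_n/h)\delta_k(\vartheta)-g(\mathsf X_{k-1},\vartheta)|\le o(\sqrt h)\,|\vartheta-\vartheta_0|$.
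- **(P2)** $|\zeta_k|\le2$, $E_{k-1}|\zeta_k|^2\le Cv$ and $|E_{k-1}\zeta_k|=o(\sqrt{vh})$.
- **(P3)** $\delta^\top E_{k-1}[Q(e_k)]\delta\ge c|\delta|^2$ for all $\delta\in(\mathbb R^d\times\{0\})+\mathcal N$.
- **(P4)** $\int_0^1|g(x_t,\vartheta)|^2dt\ge c|\vartheta-\vartheta_0|^2$.

*Then $\hat\vartheta-\vartheta_0=O_P(r)$. Suppose further that*

- **(P5)** $nv\to\infty$, $E_{k-1}Q(e_k)=Q_n+o(1)$ and $E_{k-1}\zeta_k\zeta_k^\top=v(\Omega_n+o(1))$, for deterministic $Q_n,\Omega_n$.

*Then $(\hat\vartheta-\vartheta_0)/r$ is AN$(\Gamma_n^{-1}\Lambda_n\Gamma_n^{-1})$, with $\Gamma_n=\int_0^1 G_t^\top Q_nG_t\,dt$ and $\Lambda_n=\int_0^1 G_t^\top\Omega_nG_t\,dt$.*

*Proof.* Put $u=(\vartheta-\vartheta_0)/r$. Write $g(\mathsf X_{k-1},\vartheta)=\bar G_k(\theta)(\vartheta-\vartheta_0)$, where $\bar G_k(\theta)$ is the average of $\partial_\vartheta g(\mathsf X_{k-1},\cdot)$ over the segment from $\vartheta_0$ to ϑ. The matrices $\bar G_k$ and their θ-derivatives are predictable and bounded. By (P1),
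$$\delta_k=\sqrt{vh}\,\{\bar G_k(\theta)u+o(\sqrt h)|u|\},\qquad|\delta_k|\le C\sqrt h\,|u|. \tag{4.3}$$

*The linear term.* Let
$$\Xi(\theta)=(nv)^{-1/2}\sum_k\bar G_k(\theta)^\top(\zeta_k-E_{k-1}\zeta_k).$$
Fix $q>p\vee2$. Rosenthal's martingale inequality and (P2) give
$$E|\Xi(\theta)|^q+E|\partial_\theta\Xi(\theta)|^q\le C(nv)^{-q/2}\{(nv)^{q/2}+nv\}\le C.$$
Integrate over θ and apply Morrey's embedding $W^{1,q}\subset C^{0,1-p/q}$. It follows that the Hölder norm of Ξ on Θ is $O_P(1)$. Also $\sum_k|\zeta_k|=O_P(n\sqrt v)$ and $\sum_k|E_{k-1}\zeta_k|=o(\sqrt{nv})$. Hence, uniformly in ϑ,
$$v^{-1}\sum_k\zeta_k\cdot\delta_k=\Xi(\theta)\cdot u+o_P(1)|u|. \tag{4.4}$$

*The quadratic term.* By (4.3),
$$v^{-1}\sum_k\delta_k^\top Q(e_k)\delta_k=u^\top\Gamma(\theta)u+o(1)|u|^2,\qquad\Gamma(\theta)=h\sum_k\bar G_k^\top Q(e_k)\bar G_k .$$
Replacing $Q(e_k)$ by $E_{k-1}Q(e_k)$ changes $\Gamma(\theta)$ by $o_P(1)$, uniformly in θ. Indeed, the difference is $O(\sqrt h)$ in $L^2$ for each θ and is uniformly Lipschitz in θ. Moreover, $\sup_t|\mathsf X_{\lfloor nt\rfloor}-x_t|\to0$ in probability by Gronwall's inequality. So (P3) and (P4) show that, with probability tending to one, $u^\top\Gamma(\theta)u\ge c|u|^2$ for all ϑ and the corresponding $u$.

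*The rate.* With probability tending to one, (4.2) now gives, for all ϑ,
$$v^{-1}\mathbb K(\vartheta)\ge\frac{c|u|^2}{1+C\sqrt h\,|u|}-O_P(1)|u|.$$
Since $\mathbb K(\hat\vartheta)\le\mathbb K(\vartheta_0)=0$, we get $|\hat u|\le O_P(1)(1+\sqrt h\,|\hat u|)$. Thus $\hat u=O_P(1)$.

*The limit law.* Under (P5), both bounds in (4.2) and the Hölder bound on Ξ give
$$v^{-1}\mathbb K(\vartheta_0+ru)=\tfrac12u^\top\Gamma_nu-\Xi(\theta_0)\cdot u+o_P(1),$$
uniformly for bounded $u$. By (P3) and (P4), $\Gamma_n\succeq c\,\mathrm{Id}$. Comparing the values at $\hat u$ and at $\Gamma_n^{-1}\Xi(\theta_0)$ gives $\hat u=\Gamma_n^{-1}\Xi(\theta_0)+o_P(1)$.

The martingale $\Xi(\theta_0)$ has increments bounded by $C/\sqrt{nv}\to0$, and its predictable covariance is $\Lambda_n+o_P(1)$. The martingale central limit theorem, applied along subsequences, finishes the proof. ∎

## 5. Proof of Theorem 1

**Centres.** Let $Y$ be any random vector with $P(|Y|\le2)\ge3/4$. The function $y\mapsto E[\rho(Y-y)-\rho(Y)]$ is strictly convex, with gradient $-E\psi(Y-y)$. As $|y|\to\infty$, its radial derivative is at least $\frac34(1-o(1))-\frac14$, uniformly over such $Y$. It therefore has a unique critical point $y(Y)$, and $|y(Y)|\le C_0$ for an absolute constant $C_0$.

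Since $\psi'\succeq\rho^{-3}\mathrm{Id}$, the function is uniformly convex on that ball. Thus, for $|y|\le C_0$,
$$E\psi'(Y-y)\succeq c\,\mathrm{Id},\qquad|y(Y)-y|\le C|E\psi(Y-y)|. \tag{5.1}$$

Take $s_n=\varepsilon a$ and $Y=\{X_h^{x,\theta}-\Phi(x,\theta,\varepsilon c_a)\}/s_n$. By (3.2),
$$|Y-\xi|\le Ch\bar L^*/a,\qquad|Y|\le2\bar L^*/a. \tag{5.2}$$
By Lemma 4(1), the preceding discussion applies to both $Y$ and ξ. So $m(x,\theta)=\Phi(x,\theta,\varepsilon c_a)+s_ny(Y)$ and $\xi^\circ=\xi-y(\xi)$ are well defined.

Put $e=Y-y(Y)$. Lemma 4(1) gives $E|\psi(Y)|^2\le Cv$, and then (5.1) gives $|y(Y)|\le C\sqrt v$. Therefore
$$E\psi(e)=0,\qquad E|\psi(e)|^2\le Cv,\qquad E\psi'(e)\succeq c\,\mathrm{Id}. \tag{5.3}$$
The derivative $\partial_\theta X_h^{x,\theta}$ is bounded, so we may differentiate under the expectation. The implicit function theorem, (3.3) and Lemma 4(2) give, uniformly in $x$ and θ,
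$$\partial_\theta m=(E\psi'(e))^{-1}E[\psi'(e)\,\partial_\theta X_h^{x,\theta}]=h\{\dot b(x,\theta)+o(\sqrt h)\}. \tag{5.4}$$

**Part (i).** Apply Proposition 6 with $\mathcal N=\{0\}$ and
$$e_k=\frac{\mathsf X_k-m(\mathsf X_{k-1},\theta_0)}{s_n},\qquad\zeta_k=(\psi(e_k),0),\qquad\delta_k=\Big(\frac{m(\mathsf X_{k-1},\theta)-m(\mathsf X_{k-1},\theta_0)}{s_n},\,0\Big).$$
Then $\mathbb K$ is the contrast defining $\hat\theta$, minus its value at $\theta_0$, and $r=\varepsilon a\sqrt{H(a)}\to0$.

Condition (P1) follows from (5.4). Conditions (P2) and (P3) follow from (5.3) and the Markov property. Condition (P4) follows from (A4) near $\theta_0$, and from (A3) and compactness elsewhere.

**Part (ii).** By (4.1) and (5.2), the values of $U$ and $Q$ at $Y-y(\xi)$ and at $\xi^\circ$ differ by at most $C\Delta$. Then (5.1) gives $|y(Y)-y(\xi)|\le CE\Delta$. By Lemma 5(a),
$$E|U(e)-U(\xi^\circ)|^2+E|Q(e)-Q(\xi^\circ)|^2\le CE\Delta^2=o(v).$$
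Together with (5.3), this gives (P5) with the stated matrices. For $d=1$, Lemma 4(3) gives $\Lambda_n\succeq cI$.

**Part (iii).** Here $v\sim h\operatorname{tr}\Sigma/a^2\to0$, so part (ii) applies. Let $\xi^c\sim N(0,h\Sigma/a^2)$ be the Gaussian part of ξ. Lemma 4(1), applied to the jump part, gives $E[1\wedge|\xi-\xi^c|^2]=o(v)$. Since $|\psi(y)-y|\le|y|^3$, we obtain $E|\psi(\xi)-\xi^c|^2=o(v)$.

Now (5.1) gives $y(\xi)=o(\sqrt v)$. Hence $E\psi'(\xi^\circ)\to\mathrm{Id}$ and $v^{-1}E[\psi(\xi^\circ)\psi(\xi^\circ)^\top]\to\Sigma/\operatorname{tr}\Sigma$. As $a^2H(a)\to\operatorname{tr}\Sigma$, the claim follows. ∎

## 6. Proof of Theorem 2

Take $a=a_n$, so that $v=1/4$.

**The laws of ξ are tight and have atomless limits.** Tightness follows from Lemma 4(4). We next use Esseen's inequality [16, Ch. III]. It states that a real infinitely divisible law with Gaussian variance $\sigma^2$ and Lévy measure Π gives any interval of length λ a mass of at most
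$$C\Big\{\sigma^2/\lambda^2+\int(1\wedge z^2/\lambda^2)\,\Pi(dz)\Big\}^{-1/2}.$$
For some coordinate of ξ, the expression in braces is at least $hH(\lambda a)/d$. By (S$_\alpha$),
$$\sup_yP(|\xi-y|\le\lambda)\le C\lambda^{\alpha/2},\qquad0<\lambda\le1. \tag{6.1}$$

**Population location and scale.** On $\mathbb R^d\times[0,\infty)$, consider the convex function
$$\Psi(y,t)=E\big[\,|(\xi-y,t)|-|\xi|\,\big]-t/2 .$$
Choose $K$ with $P(|\xi|\le K)\ge7/8$ for all large $n$. Then $\Psi(y,t)\ge|(y,t)|/4-2K$, while $\Psi(0,0)=0$. So Ψ has minimisers $(y_n,t_n)$, and they are bounded.

By (6.1), for $0<t\le c$,
$$\partial_t\Psi\le P(|\xi-y|\le4t)+\tfrac14-\tfrac12<0.$$
Hence $t_n\ge c$, and the minimiser is a critical point. This means that
$$EU(\tilde\xi)=\kappa,\qquad\text{where }\tilde\xi=(\xi-y_n)/t_n,\quad\kappa=(0,\dots,0,\tfrac12).$$
In case (a), $c_a=0$, and by symmetry and convexity we may take $y_n=0$.

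Define
$$s_n=\varepsilon at_n,\qquad\mu_n=\varepsilon(c_a+nay_n)\in\mathcal M,\qquad e_k=\frac{\mathsf X_k-\Phi(\mathsf X_{k-1},\theta_0,\mu_n)}{s_n},\qquad\zeta_k=U(e_k)-\kappa .$$
Since $na^2=4a^2H(a)\le C$, Lemma 4(2) gives $h|\mu_n|=o(\sqrt h)$.

Let $\mathcal N=\mathcal M\times\mathbb R$, $\eta=(\mu-\mu_n,\ n(s_n-s))$ and
$$\delta_k=s_n^{-1}\big(\Phi(\mathsf X_{k-1},\theta,\mu)-\Phi(\mathsf X_{k-1},\theta_0,\mu_n),\ s_n-s\big).$$
Then (2.1), minus its value at $(\theta_0,\mu_n,s_n)$, equals $s_n\mathbb K(\vartheta)$. Also $r=t_nr_n/2\asymp r_n$. The constraint $s\ge0$ reads $\eta_{d+1}\le2\sqrt n\,r$, as Proposition 6 allows.

**Verification of (P1)–(P5).** For (P1), first move θ with $\mu=\mu_n$ fixed, then move μ, and use (3.4).

Let $\tilde\xi_k$ and $\Delta_k$ be the copies of $\tilde\xi$ and Δ on the $k$-th interval. They are independent of the past. By (3.2) and (4.1),
$$|U(e_k)-U(\tilde\xi_k)|+|Q(e_k)-Q(\tilde\xi_k)|\le C(h+\Delta_k).$$
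Lemma 5(b) now gives (P2) and (P5), with $Q_n=EQ(\tilde\xi)$ and $\Omega_n=4\operatorname{Cov}U(\tilde\xi)$.

For $\delta\ne0$, the bounded continuous function $y\mapsto\delta^\top Q(y)\delta\ge0$ vanishes at no more than one point. The laws of $\tilde\xi$ are tight and their limits have no atoms. So $Q_n\succeq c\,\mathrm{Id}$, which gives (P3).

In case (a), (P4) follows as in Section 5. In case (b), write $\eta=(\eta',\eta_{d+1})$ and $f_\theta(t)=b(x_t,\theta)-b(x_t,\theta_0)$. By Taylor's formula and compactness, the $L^2[0,1]$ distance from $f_\theta$ to the constants is at least $c|\theta-\theta_0|$. Also $\|f_\theta+\eta'\|_2\ge|\eta'|-C|\theta-\theta_0|$. These two bounds give (P4).

Proposition 6 shows that $r_n^{-1}(\check\theta-\theta_0)$ is AN$(V_n)$, where $V_n$ is the θ-block of $\frac14t_n^2\,\Gamma_n^{-1}\Lambda_n\Gamma_n^{-1}$.

**Studentisation.** Put $\check e_k=\{\mathsf X_k-\Phi(\mathsf X_{k-1},\check\theta,\check\mu)\}/\check s$. Let $\check G_k$ be the linear map $(u,\eta)\mapsto(\dot b(\mathsf X_{k-1},\check\theta)u,0)+\eta$ on $\mathbb R^p\times\mathcal N$. Define
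$$\check\Gamma=h\sum_k\check G_k^\top Q(\check e_k)\check G_k,\qquad\check\Lambda=h\sum_k\check G_k^\top(U(\check e_k)-\kappa)(U(\check e_k)-\kappa)^\top\check G_k,$$
$$\check V=\text{the θ-block of }\ n\check s^2\,\check\Gamma^{-1}\check\Lambda\check\Gamma^{-1}. \tag{6.2}$$
By (4.3), $\max_k|\delta_k|=O_P(\sqrt h)$ at the minimiser. So $\check s/s_n\to1$ in probability, and $|\check e_k-e_k|\le o_P(1)(1+|e_k|)$ uniformly in $k$. By (4.1) and the law of large numbers for bounded martingale differences, $\check\Gamma=\Gamma_n+o_P(1)$ and $\check\Lambda=\Lambda_n/4+o_P(1)$. Thus $\check V$ is defined with probability tending to one, and $r_n^{-2}\check V-V_n\xrightarrow{P}0$.

It remains to show that $\Omega_n\succeq c\,\mathrm{Id}$ when $d=1$ or (R) holds, since $V_n$ is then uniformly positive definite. The preimage under $U$ of an affine hyperplane is Lebesgue-null, and it has at most two points if $d=1$. So it suffices that the limit laws of $\tilde\xi$ be atomless if $d=1$, and absolutely continuous under (R). The first is (6.1). The second follows from the bound $\|\nabla f\|_1\le C$ on the density $f$ of ξ, a consequence of (7.3) below. ∎

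## 7. Proof of Theorem 3

Again take $a=a_n$. First, (R) implies (S). This is clear if $\Sigma\ne0$. Otherwise, for almost every $r<r_0$,
$$-rH'(r)=\frac2{r^2}\int_{|z|<r}|z|^2\nu(dz)\ge\frac{2|\pi|}{r^2}\int_0^rtH(t)\,dt\ge|\pi|\,H(r),$$
where $|\pi|$ is the total mass of π. Integrating gives (S$_\alpha$) with $\alpha=|\pi|$.

### Step 1. Splitting off a smooth variable

**Lemma 7.** *On an enlarged probability space, $\bar L_t=a(R_t+A_tZ)$ for $t\le h$, where:*

- *$Z\in\mathbb R^d$ is independent of $\mathcal G=\sigma(R,A)$;*
- *$Z$ has a Schwartz density φ, not depending on $n$, with $E|\nabla\log\varphi(Z)|^4<\infty$;*
- *the $d\times d$ matrices $A_t$ satisfy $|A_t|+|A_tA_h^{-1}|\le C$ and $E|A_h^{-1}|^4\le C$.*

*Proof.* Suppose that Σ is nonsingular. Then $a^2\asymp h$. Split the Brownian part into its endpoint and an independent bridge. Take $Z$ standard normal and $A_t=(t/h)\sqrt h\,\Sigma^{1/2}/a$.

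In the other case, choose disjoint subsets $O_1,\dots,O_d$ of the sphere with $\pi(O_i)>0$, such that $|\det(\omega_1,\dots,\omega_d)|\ge c$ whenever $\omega_i\in O_i$. Let $\varphi_1$ be a probability density that is the fourth power of a smooth function supported in $(1/2,1)$.

For $j\ge0$, let $\nu_{ij}$ be $c_1H(2^{-j}a)$ times the law of $2^{-j}aZ'\omega$, where $Z'\sim\varphi_1$ and $\omega\sim\pi(\cdot\mid O_i)$ are independent. These measures live on disjoint sets. By (R) and the monotonicity of $H$, their sum is at most ν if $c_1$ is small. We may therefore build the jumps of L from independent Poisson processes with intensities $\nu_{ij}$ and $\nu-\sum\nu_{ij}$.

Let $j_i$ be the least $j$ for which the process $(i,j)$ has a jump in $[0,h]$. By (S$_\alpha$),
$$P(j_i>j)\le\exp\{-c_1hH(2^{-j}a)\}\le\exp(-c2^{\alpha j}).$$
Let the first jump of the process $(i,j_i)$ occur at time $\tau_i$ and equal $2^{-j_i}aZ_i\omega_i$. This selection depends only on the jump times. So $Z_1,\dots,Z_d$ are independent with density $\varphi_1$, and they are independent of all the other variables in the construction.

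Let $A_t$ have columns $2^{-j_i}\omega_i1_{t\ge\tau_i}$, and put $R_t=\bar L_t/a-A_tZ$. With $O=(\omega_1,\dots,\omega_d)$, the matrix $A_tA_h^{-1}=O\operatorname{diag}(1_{t\ge\tau_i})O^{-1}$ is bounded. Finally, $|A_h^{-1}|\le C\max_i2^{j_i}$ has a bounded fourth moment. ∎

Given $\mathcal G$, the variable $\xi=R_h+A_hZ$ has a Schwartz density $f^{\mathcal G}$. Its score
$$\ell=\nabla\log f^{\mathcal G}(\xi)=(A_h^{-1})^\top\nabla\log\varphi(Z)$$
satisfies $E|\ell|^4\le C$. The density $f=Ef^{\mathcal G}$ of ξ has weak gradient $E\nabla f^{\mathcal G}$, and $(\nabla f/f)(\xi)=E[\ell\mid\xi]$. Hence $\mathcal I_n=\int\nabla f\,\nabla f^\top/f$ is bounded.

For a unit vector ω, (5.1), integration by parts and Cauchy–Schwarz give
$$c\le\omega^\top E[\psi'(\xi)]\,\omega=-\int(\omega\cdot\psi)(\omega\cdot\nabla f)\le(\omega^\top\mathcal I_n\omega)^{1/2}.$$
So $\mathcal I_n$, and by (A4) also $J_n$, is uniformly positive definite.

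### Step 2. The score of one transition

Fix $x$ and $|u|\le K$, and put $\theta_\tau=\theta_0+\tau r_nu$ for $0\le\tau\le1$. All bounds below are uniform in $x$, $u$ and τ.

Given $\mathcal G$, replace $Z$ by $A_h^{-1}(y-R_h)$ in the driving path, and set
$$F_\tau(y)=\{X_h^{x,\theta_\tau}-\Phi(x,\theta_0,\varepsilon c_a)\}/(\varepsilon a).$$
The path $\varepsilon L_t$ is affine in $y$, with derivative $\varepsilon aA_tA_h^{-1}=O(\varepsilon a)$. This derivative equals $\varepsilon a\,\mathrm{Id}$ at $t=h$. The variational equations give
$$\partial_yX_t=O(\varepsilon a),\qquad\partial_y^2X_t=O(h\varepsilon^2a^2),\qquad\partial_y\partial_\theta X_t=O(h\varepsilon a).$$
Together with (3.3), they yield
$$\begin{gathered}\partial_yF_\tau=\mathrm{Id}+O(h),\qquad\partial_y^2F_\tau=O(h),\qquad\sqrt n\,\partial_y\partial_\tau F_\tau=O(\varepsilon a),\\ \sqrt n\,\partial_\tau F_\tau=\dot b(x,\theta_0)u+O(h+r_n+1\wedge\varepsilon L^*).\end{gathered} \tag{7.1}$$
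In particular, $F_\tau$ is a $C^2$ diffeomorphism of $\mathbb R^d$. The conditional density $q_\tau^{\mathcal G}$ of $F_\tau(\xi)$ is therefore $C^1$ in τ.

Put $W=\sqrt n\,(\partial_yF_\tau)^{-1}\partial_\tau F_\tau$. For a smooth compactly supported χ, integration by parts gives
$$\sqrt n\,\frac d{d\tau}\int\chi(F_\tau)f^{\mathcal G}=\int\nabla(\chi\circ F_\tau)\cdot Wf^{\mathcal G}=-\int\chi(F_\tau)\operatorname{div}(Wf^{\mathcal G}).$$
Let $T_\tau=-W(\xi)\cdot\ell-\operatorname{div}W(\xi)$. By the divergence theorem, (7.1) and Cauchy–Schwarz,
$$ET_\tau=0,\qquad ET_\tau^4\le C,\qquad E\big|T_\tau+(\dot b(x,\theta_0)u)\cdot\ell\big|\to0. \tag{7.2}$$

Set $q_\tau=Eq_\tau^{\mathcal G}$ and $\dot q_\tau=\sqrt n\,E\,\partial_\tau q_\tau^{\mathcal G}$. Then $q_\tau$ is the rescaled transition density under $\theta_\tau$, and $\dot q_\tau$ is the density of the signed measure $E[T_\tau;\,F_\tau(\xi)\in\cdot\,]$. By Fubini's theorem, for almost every $y$ the map $\tau\mapsto q_\tau(y)$ is absolutely continuous, with derivative $\sqrt h\,\dot q_\tau(y)$. Jensen's inequality gives
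$$\int|\dot q_\tau/q_\tau|^4q_\tau+\int|\nabla f/f|^4f\le C. \tag{7.3}$$
Each numerator vanishes almost everywhere on the zero set of its denominator, and we set $0/0=0$.

### Step 3. Comparison with the location model

Put $\dot f=-(\dot b(x,\theta_0)u)\cdot\nabla f$. We claim that
$$\|q_\tau-f\|_1+\|\dot q_\tau-\dot f\|_1\to0. \tag{7.4}$$

For a Schwartz function $k$, let $F_\#k$ be the density of the image of $k(y)\,dy$ under $F=F_\tau$. Then
$$\|F_\#k-k\|_1=\int\big|k-(k\circ F)\det\partial_yF\big|\le Ch\|k\|_1+C\int|\nabla k(y)|\,|F(y)-y|\,dy. \tag{7.5}$$
To see the inequality, integrate $\nabla k$ along the segment $y_\lambda=y+\lambda(F(y)-y)$, $0\le\lambda\le1$. The map $F-\mathrm{id}$ is $Ch$-Lipschitz. So $|F(y)-y|\le2|F(y_\lambda)-y_\lambda|$, and $y\mapsto y_\lambda$ is a diffeomorphism with Jacobian $1+O(h)$. Changing variables gives (7.5).

By (3.2) and (7.1),
$$|F(y)-y|\le Ch\{R^*+|A_h^{-1}(y-R_h)|\}+C\sqrt h .$$
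Thus, for $k=f^{\mathcal G}$ or $k=\partial_if^{\mathcal G}$,
$$\|F_\#k-k\|_1\le C(1+|A_h^{-1}|)^2(\sqrt h+hR^*).$$
The right side tends to 0 in probability, because $R^*\le\bar L^*/a+C|Z|$ is tight by Lemma 4(4). The left side is also at most $2\|k\|_1\le C(1+|A_h^{-1}|)$, which is uniformly integrable. So its expectation tends to 0. Together with (7.2), this proves (7.4).

We now upgrade (7.4) to
$$\big\|\dot q_\tau/\sqrt{q_\tau}-\dot f/\sqrt f\,\big\|_2\to0. \tag{7.6}$$
Put $g_1=\dot q_\tau/q_\tau$, $g_2=\dot f/f$ and $\underline q=q_\tau\wedge f$. By Cauchy–Schwarz, (7.3) and (7.4),
$$\int(|g_1|+g_1^2)(q_\tau-\underline q)+\int(|g_2|+g_2^2)(f-\underline q)\to0 .$$
With (7.4), this gives $\int|g_1-g_2|\,\underline q\to0$. Since $\int|g_1-g_2|^4\underline q\le C$, interpolation gives $\int|g_1-g_2|^2\underline q\to0$. Now (7.6) follows from $(\sqrt{q_\tau}-\sqrt{\underline q})^2\le q_\tau-\underline q$ and the same inequality for $f$.

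Differentiate $\sqrt{q_\tau+\lambda}$ in τ and let $\lambda\downarrow0$. This gives
$$\sqrt n(\sqrt{q_1}-\sqrt{q_0})=\frac12\int_0^1\frac{\dot q_\tau}{\sqrt{q_\tau}}\,d\tau\qquad\text{almost everywhere}.$$
By (7.6),
$$\big\|\sqrt n(\sqrt{q_1}-\sqrt{q_0})-\tfrac12\dot q_0/\sqrt{q_0}\,\big\|_2\to0. \tag{7.7}$$

### Step 4. The likelihood expansion

Take $u=u_n$ and $x=\mathsf X_{k-1}$, and evaluate the densities at $\{\mathsf X_k-\Phi(\mathsf X_{k-1},\theta_0,\varepsilon c_a)\}/(\varepsilon a)$. The ratio $\dot q_0/q_0$ is linear in $u$; write its value as $u\cdot\sigma_k$. By (7.2), (7.3) and (7.6),
$$E_{k-1}\sigma_k=0,\qquad E_{k-1}|\sigma_k|^4\le C,\qquad E_{k-1}\sigma_k\sigma_k^\top=\dot b(\mathsf X_{k-1},\theta_0)^\top\mathcal I_n\,\dot b(\mathsf X_{k-1},\theta_0)+o(1).$$
By the martingale central limit theorem, $\mathcal S_n=\sqrt h\sum_k\sigma_k$ satisfies $J_n^{-1/2}\mathcal S_n\Rightarrow N(0,\mathrm{Id})$.

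Let $\lambda_k$ be the value of $\sqrt{q_1/q_0}-1$ at the $k$-th transition. Then $E_{k-1}\lambda_k=-\frac12\|\sqrt{q_1}-\sqrt{q_0}\|_2^2$. By (7.7), $E_{k-1}(\lambda_k-\frac12\sqrt h\,u\cdot\sigma_k)^2=o(h)$. Consequently $\max_k|\lambda_k|=o_P(1)$, and
$$\sum_k\lambda_k=\tfrac12u\cdot\mathcal S_n-\tfrac18u^\top J_nu+o_P(1),\qquad\sum_k\lambda_k^2=\tfrac14u^\top J_nu+o_P(1).$$
Expanding the log-likelihood ratio $2\sum_k\log(1+\lambda_k)$ proves (2.2). The bound (2.3) is the Hájek–Le Cam local asymptotic minimax theorem [15] for the expansion (2.2).

### Step 5. An efficient estimator

Take $\hat\theta$ from Theorem 1 with $a=a_n$, and round it to a nearest point $\theta^*$ of $r_n\mathbb Z^p$. Let $J^*$ be $J_n$ computed with $\theta^*$ in place of $\theta_0$, so that $J^*=J_n+o_P(1)$. With $\mathbf e_i$ the coordinate vectors, define
$$S^*_i=l_n(\theta^*+r_n\mathbf e_i)-l_n(\theta^*)+\tfrac12J^*_{ii},\qquad\tilde\theta=\theta^*+r_n(J^*)^{-1}S^* .$$
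Put $\tilde\theta=\hat\theta$ on the event, of vanishing probability, where this is undefined.

By Theorem 1(i), $u^*=(\theta^*-\theta_0)/r_n=O_P(1)$. In any fixed ball, $u^*$ can take only a bounded number of deterministic values. So (2.2) applies at $u^*$ and at $u^*+\mathbf e_i$, and gives $S^*=\mathcal S_n-J_nu^*+o_P(1)$. Hence
$$r_n^{-1}(\tilde\theta-\theta_0)=J_n^{-1}\mathcal S_n+o_P(1).$$
By Le Cam's third lemma, $r_n^{-1}J_n^{1/2}(\tilde\theta-\theta_n)\Rightarrow N(0,\mathrm{Id})$ under every sequence $\theta_n=\theta_0+O(r_n)$. This gives equality in (2.3). ∎

## References

1. H. Long, Y. Shimizu, W. Sun, Least squares estimators for discretely observed stochastic processes driven by small Lévy noises, *J. Multivariate Anal.* 116 (2013); arXiv:1204.4761.
2. H. Long, C. Ma, Y. Shimizu, Least squares estimators for stochastic differential equations driven by small Lévy noises, *Stochastic Process. Appl.* 127 (2017).
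3. M. Kobayashi, Y. Shimizu, Least squares estimators based on the Adams method for stochastic differential equations with small Lévy noise, arXiv:2201.06787.
4. Y. Shimizu, Threshold estimation for stochastic processes with small noise, *Scand. J. Stat.* 44 (2017); arXiv:1502.07409.
5. R. Guy, C. Larédo, E. Vergu, Parametric inference for discretely observed multidimensional diffusions with small diffusion coefficient, *Stochastic Process. Appl.* 124 (2014).
6. X. Yang, Maximum likelihood type estimation for discretely observed CIR model with small α-stable noises, arXiv:1605.01190.
7. D. Ivanenko, A. Kulik, H. Masuda, Uniform LAN property of locally stable Lévy process observed at high frequency, *ALEA* 12 (2015), 835–862.
8. E. Clément, A. Gloter, H. Nguyen, LAMN property for the drift and volatility parameters of a SDE driven by a stable Lévy process, *ESAIM Probab. Stat.* 23 (2019), 136–175.
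9. E. Clément, A. Gloter, Estimating functions for SDE driven by stable Lévy processes, *Ann. Inst. H. Poincaré Probab. Statist.* 55 (2019), 1316–1348.
10. O. Kulyk, H. Masuda, LAD estimation of locally stable SDE, arXiv:2603.28564 (2026).
11. W. Pruitt, The growth of random walks and Lévy processes, *Ann. Probab.* 9 (1981).
12. B. Bibby, M. Sørensen, Martingale estimation functions for discretely observed diffusion processes, *Bernoulli* 1 (1995).
13. P. Huber, *Robust Statistics*, Wiley, 1981.
14. Q. Sun, Do we need to estimate the variance in robust mean estimation?, preprint, 2021.
15. L. Le Cam, G. Yang, *Asymptotics in Statistics: Some Basic Concepts*, 2nd ed., Springer, 2000.
16. V. Petrov, *Sums of Independent Random Variables*, Springer, 1975.
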